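\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{Forbidden Subgraphs of Star-PCGs and\\ the Complexity of Star-$k$-PCGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is a star-$k$-PCG if its vertices can be taken as the leaves of an
edge-weighted star so that two vertices are adjacent exactly when their
distance lies in one of $k$ intervals. For $k=1$ these are the star-PCGs.
Xiao and Nagamochi characterized them by vertex orderings and recognized them
in polynomial time, which was later improved to linear time.
In this paper, we determine all minimal graphs that are not star-PCGs: the
cycles of length at least five and 18 graphs with at most seven vertices.
We also find one of them in linear time in any graph that is not a star-PCG.
We then settle the recognition problem for every other number of intervals:
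it is NP-complete for each fixed $k\geq 2$.
More precisely, recognizing $k$-threshold graphs, which takes linear time for
$k\leq 2$, is NP-complete for each fixed $k\geq 3$.

\vspace*{3mm}\noindent{\bf Key words.}
Pairwise Compatibility Graph; Multithreshold Graph;
Forbidden Induced Subgraph; Graph Algorithm; NP-completeness
\end{abstract}

\section{Introduction}

Pairwise compatibility graphs (PCGs) come from a sampling problem on
phylogenetic trees studied by Kearney, Munro and Phillips~\cite{KMP}.
Given an edge-weighted tree and an interval $[d_{\min},d_{\max}]$, we join two
leaves when their distance lies in the interval. The resulting graph is a PCG,
and the tree is its witness tree; see the survey~\cite{CS}.
Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} proved that recognizing PCGs is
NP-complete, and that it remains so for any fixed number of intervals.
Efficient algorithms are therefore sought for restricted witness trees, the
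simplest of which are stars.

Xiao and Nagamochi~\cite{XN} proved that a graph is a star-PCG if and only if
it has a ``gap-free'' vertex ordering. They obtained an $O(n^6)$-time
recognition algorithm, improved to $O(n^3m)$ in the journal version, for graphs
with $n$ vertices and $m$ edges.
Star-PCGs are also the $2$-threshold graphs of Jamison and Sprague~\cite{JS1},
who showed that the bipartite ones are the bipartite permutation
graphs~\cite{JS2}.
Kobayashi, Okamoto, Otachi and Uno~\cite{KOOU} characterized the non-bipartite
ones through an auxiliary bipartite graph and recognized star-PCGs in linear
time. Recently Zhu and Tian~\cite{ZT} gave a characterization by breadth-first
search levels.

Two questions remain after these results.
The first is which subgraphs prevent a graph from being a star-PCG.
Some are known; in particular, Monti and Sinaimeri~\cite{MS1} found the four
with five vertices. To our knowledge no complete list has been given.
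The second is whether polynomial-time recognition extends to star-$k$-PCGs,
where $k$ intervals are allowed. This is stated as open for $k>1$
in~\cite{MS2}. The hardness result of~\cite{DLN} concerns arbitrary witness
trees and does not apply to stars.

We answer both questions.
The minimal forbidden induced subgraphs of star-PCGs are the cycles of length
at least five and 18 further graphs (Theorem~\ref{th:char}), and one of them
can be found in linear time whenever one is present (Theorem~\ref{th:alg}).
Recognizing $k$-threshold graphs is NP-complete for every fixed $k\geq3$, and
hence so is recognizing star-$k$-PCGs for every fixed $k\geq 2$
(Theorem~\ref{th:hard}).
Thus, unless $\mathrm{P}=\mathrm{NP}$, star-PCGs are the last level of the
multithreshold hierarchy that can be recognized in polynomial time.

The main ideas are as follows.
For the characterization we choose a large clique with a small degree sum, a
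variant of the efficient maximum clique of~\cite{KOOU}, and study the distance
layers around it. Layers with nested neighborhoods also appear
in~\cite{JS2,ZT}, where they are grown from a single vertex.
Growing them from the clique makes every failure of the required structure
visible on at most seven vertices.
For the hardness result we use a vertex whose weight must fall into one of
several gaps between other weights, while the graph does not reveal which gap
is used. Such a vertex acts as a clause, and chains of tight inequalities
prevent the choice of two contradictory gaps.

The paper is organized as follows.
Section~\ref{sec:pre} fixes notation and recalls known results.
Section~\ref{sec:layer} shows that graphs with a certain layered structure are
star-PCGs. Section~\ref{sec:char} proves the characterization.
Section~\ref{sec:hard} treats the recognition of star-$k$-PCGs, and
Section~\ref{sec:con} concludes. Three proofs are given in the Appendix.

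\section{Preliminaries}\label{sec:pre}

\paragraph{\textbf{Families of Sets}.}
Two sets are \emph{comparable} if one contains the other.
A \emph{chain} is a family of pairwise comparable sets.

\paragraph{\textbf{Graphs}.}
Graphs are finite and simple, and $N(v)$ is the set of neighbors of $v$.
A graph \emph{contains} $F$ if it has an induced subgraph isomorphic to $F$.
A \emph{hole} is a cycle $C_\ell$ with $\ell\geq5$.
Two vertex sets are \emph{complete} to each other if all edges between them
are present. Vertices $u,v$ form a \emph{mirror pair} if
$N(u)\setminus\{v\}=N(v)\setminus\{u\}$.

\paragraph{\textbf{Thresholds}.}
Given reals $\theta_1<\dots<\theta_k$, the \emph{zone} of a real $s$ is the
number of indices $i$ with $\theta_i\leq s$.
A graph $G=(V,E)$ is \emph{$k$-threshold} if there are $k$ thresholds and a
function $w:V\to\mathbb{R}$ such that distinct vertices $u,v$ are adjacent
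exactly when $w(u)+w(v)$ has an odd zone.
The star-$k$-PCGs are the $2k$-threshold graphs~\cite{KOOU,MS1}.
By shifting and scaling, $G$ is a star-PCG if and only if some
$w:V\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:w}
uv\in E\iff |w(u)+w(v)|\leq 1\qquad\mbox{for all distinct }u,v\in V.
\end{equation}
Induced subgraphs of star-PCGs are clearly star-PCGs.

\paragraph{\textbf{Forbidden Subgraphs}.}
Table~\ref{tab:F} defines graphs $F_1,\dots,F_{15}$.
We also use three bipartite graphs with seven vertices:
\begin{itemize}
\item $F_{16}$ is $K_{1,3}$ with every edge subdivided once;
\item $F_{17}$ is $C_4$ with a pendant vertex at each of three of its vertices;
\item $F_{18}$ consists of two $4$-cycles sharing an edge, with a pendant vertex
at one end of that edge.
\end{itemize}
Let $\mathcal{F}$ consist of $F_1,\dots,F_{18}$ and all holes.

\begin{table}[h]
\centering
\caption{Each graph consists of a triangle $abc$ and the listed edges.}
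\label{tab:F}
\begin{tabular}{l@{\quad}c@{\quad}l}
\hline
Graph & Vertices & Further edges\\
\hline
$F_1$ (bull) & 5 & $ax,\ by$\\
$F_2$ (gem) & 5 & $ax,\ by,\ cx,\ cy$\\
$F_3$ (butterfly) & 5 & $cx,\ cy,\ xy$\\
$F_4$ ($2K_3$) & 6 & $xy,\ yz,\ zx$\\
$F_5$ & 6 & $xy,\ yz,\ zx,\ ax$\\
$F_6$ & 6 & $xy,\ yz,\ zx,\ ax,\ by$\\
$F_7$ (prism) & 6 & $xy,\ yz,\ zx,\ ax,\ by,\ cz$\\
$F_8$ ($K_{2,2,2}$) & 6 & $xy,\ yz,\ zx,\ ay,\ az,\ bx,\ bz,\ cx,\ cy$\\
$F_9$ & 6 & $ax,\ by,\ xy,\ cx,\ cy,\ cz$\\
$F_{10}$ & 6 & $ax,\ by,\ xy,\ az,\ bz$\\
$F_{11}$ & 6 & $ad,\ bd,\ cd,\ ax,\ cx,\ by,\ dy$\\
$F_{12}$ & 6 & $ax,\ cx,\ by,\ xz$\\
$F_{13}$ & 7 & $ax,\ by,\ xy,\ xz,\ yz'$\\
$F_{14}$ & 7 & $ax,\ cx,\ by,\ xy,\ xz,\ yz'$\\
$F_{15}$ & 7 & $ax,\ ay,\ xz,\ yz'$\\
\hline
\end{tabular}
\end{table}

We use two known results. The second combines the theorem of~\cite{JS2}
mentioned above with results on bipartite permutation graphs, also called
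proper interval bigraphs.

\begin{lemma}[\cite{XN}; see also \cite{KOOU}]\label{le:comp}
A graph is a star-PCG if and only if all its components are star-PCGs and at
most one of them is non-bipartite.
\end{lemma}

\begin{lemma}[\cite{JS2,HH1,HH2}]\label{le:bip}
A bipartite graph is a star-PCG if and only if it contains no hole and none of
$F_{16},F_{17},F_{18}$. If it contains one of these graphs, then one can be
found in linear time.
\end{lemma}

\section{Layered Graphs}\label{sec:layer}

Let $M$ be a non-empty clique of a connected graph $G$, and let $L_i$ be the
set of vertices at distance $i$ from $M$.
For $v\in L_i$ with $i\geq1$, put $N^-(v)=N(v)\cap L_{i-1}$ and
$N^+(v)=N(v)\cap L_{i+1}$. Put $X_0=Y_0=M$.
We call $G$ \emph{layered around $M$} if each $L_i$, $i\geq1$, is the disjoint
union of possibly empty sets $X_i$ and $Y_i$ such that the following hold.
\begin{enumerate}
\item[(c1)] $X_i$ and $Y_i$ are independent and complete to each other.
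Moreover $N^-(v)\subseteq X_{i-1}$ for $v\in X_i$, and
$N^-(v)\subseteq Y_{i-1}$ for $v\in Y_i$.
\item[(c2)] The family $\{N^-(v)\mid v\in X_i\}$ is a chain, and so is
$\{N^-(v)\mid v\in Y_i\}$. For $i=1$, the sets $N^-(x)$, $x\in X_1$, and
$M\setminus N^-(y)$, $y\in Y_1$, together form a chain.
\item[(c3)] No vertices $v,v'$ that are both in $X_i$ or both in $Y_i$ satisfy
$N^-(v)\not\subseteq N^-(v')$ and $N^+(v)\not\subseteq N^+(v')$.
\end{enumerate}
Note that (c2) for $i+1$ implies that $\{N^+(v)\mid v\in X_i\}$ is a chain,
and likewise for $Y_i$.

\begin{lemma}\label{le:weights}
A graph that is layered around a clique is a star-PCG.
\end{lemma}
\noindent{\bf Proof.}
Let $J$ be the open interval $(-1/4,1/4)$.
By (c2) there is an injection $\mu:M\to J$ such that, in increasing order of
$\mu$, each $N^-(x)$ with $x\in X_1$ is an initial segment of $M$ and each
$N^-(y)$ with $y\in Y_1$ is a final segment.

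We define injections $t:X_i\to J$, starting with $t=-\mu$ on $X_0$.
We maintain that every $N^-(v)$, $v\in X_{i+1}$, is a final segment of $X_i$ in
increasing order of $t$.
Given this, choose distinct values $t(v)\in J\setminus t(X_i)$ for
$v\in X_{i+1}$ so that
\[
N^-(v)=\{u\in X_i\mid t(u)>t(v)\}.
\]
Among vertices with the same set $N^-(v)$, let $t(v)$ increase with
$|N^+(v)|$.
To check the invariant for $i+1$, let $v,v'\in X_{i+1}$ satisfy
$N^+(v)\not\subseteq N^+(v')$. Then $N^-(v)\subseteq N^-(v')$ by (c3).
If this inclusion is proper, then $t(v)>t(v')$.
Otherwise $t(v)>t(v')$ holds because $N^+(v')\subsetneq N^+(v)$.
Thus the invariant is preserved.
In the same way define $t':Y_i\to J$, starting with $t'=\mu$.

Put $w(v)=(-1)^{i+1}(i+t(v))$ for $v\in X_i$ and $w(v)=(-1)^i(i+t'(v))$ for
$v\in Y_i$. Both rules give $w=\mu$ on $M$.
For $u\in X_i$ and $v\in X_{i+1}$ we have $|w(u)+w(v)|=1+t(v)-t(u)$, which is
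at most $1$ exactly when $u\in N^-(v)$. The same holds for $Y_i$ and $Y_{i+1}$.
A pair within $M$, or between $X_i$ and $Y_i$, has $|w(u)+w(v)|<1/2$ and is
adjacent. Every other pair has $|w(u)+w(v)|>3/2$ and is non-adjacent.
Hence (\ref{eq:w}) holds.
\qed

\section{Star-PCGs}\label{sec:char}

\begin{theorem}\label{th:char}
A graph is a star-PCG if and only if it contains no hole and none of
$F_1,\dots,F_{18}$. Each of these graphs is a minimal forbidden induced
subgraph.
\end{theorem}

The necessity and the minimality are verified in Appendix~\ref{ap:nec}.
Here we prove the sufficiency.
Let $G$ contain no member of $\mathcal{F}$.
A shortest odd cycle is induced, so every non-bipartite component has a
triangle. There is at most one such component, since $G$ does not contain
$F_4$. By Lemmas~\ref{le:comp} and~\ref{le:bip}, we may assume that $G$ is
connected and has a triangle $\Delta$.

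Among the cliques that share a vertex with $\Delta$, choose $M$ of maximum
size and, subject to this, with minimum degree sum.
Then $M$ is a maximal clique and $|M|\geq3$.
For $x\in L_1$ write $S_x=N^-(x)$, which is a non-empty proper subset of $M$.
We show that $G$ is layered around $M$.

\subsection{The First Layer}

\begin{lemma}\label{le:pair}
Two vertices $x,y\in L_1$ are adjacent if and only if $S_x$ and $S_y$ are
incomparable. In that case $S_x\cap S_y=\emptyset$ or $S_x\cup S_y=M$.
\end{lemma}
\noindent{\bf Proof.}
We begin with four observations.

(A) \emph{If $xy\in E$ and $S_x\subseteq S_y$, then
$S_x=S_y=M\setminus\{b\}$ for some $b$.}
Take $a\in S_x$ and $b\in M\setminus S_y$.
A second vertex $c\in M\setminus S_y$ would make $\{a,b,c,x,y\}$ induce $F_3$.
A vertex $c\in S_y\setminus S_x$ would make this set induce $F_2$.

(B) \emph{If $xy\in E$ and $S_x,S_y$ are incomparable, then
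$S_x\cap S_y=\emptyset$ or $S_x\cup S_y=M$.}
Otherwise take $a\in S_x\setminus S_y$, $c\in S_x\cap S_y$ and
$d\in M\setminus(S_x\cup S_y)$. Then $c$ and the path $d,a,x,y$ induce $F_2$.

(C) \emph{If $xy\notin E$ and $S_x,S_y$ are incomparable, then they partition
$M$ and one of them is a singleton.}
Take $a\in S_x\setminus S_y$ and $b\in S_y\setminus S_x$.
Together with $a,b,x,y$, a vertex of $M$ in both sets gives $F_2$, and one in
neither set gives $F_1$. If both parts have at least two vertices, we get
$F_{11}$.

(D) \emph{If $S_x=M\setminus\{b\}$, then $S_x$ shares a vertex with $\Delta$.}
Otherwise $\Delta=\{b,d,e\}$ with $d,e\in L_1$ and $b\in S_d\cap S_e$.
If $S_d$ and $S_e$ are comparable, then by (A) the set $S_d\cup\{d,e\}$ is a
clique that contains $b$ and is larger than $M$, which is impossible.
So there are $a\in S_d\setminus S_e$ and $a'\in S_e\setminus S_d$.
The sets $S_x$ and $S_d$ are incomparable and share $a$, so $xd\in E$ by (C).
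Similarly $xe\in E$. Now $\{a,a',b,d,e,x\}$ induces $F_8$.

Suppose that $xy\in E$ and $S_x,S_y$ are comparable.
By (A) and (D), the clique $S_x\cup\{x,y\}$ contradicts the choice of $M$.
Hence adjacent vertices have incomparable sets, and (B) applies to them.

Suppose that $xy\notin E$ and $S_x,S_y$ are incomparable.
By (C) we may assume $S_x=M\setminus\{b\}$ and $S_y=\{b\}$.
By (D), the clique $S_x\cup\{x\}$ shares a vertex with $\Delta$, so
$\deg(x)\geq\deg(b)$.
Since $y\in N(b)\setminus N(x)$, there is a vertex $z\in N(x)\setminus N(b)$,
and $z\notin M$.
If $z\in L_1$, then $S_z\subseteq S_x$, contrary to the previous paragraph.
So $z\in L_2$. Take distinct $a,c\in S_x$.
If $zy\in E$, then $z,x,a,b,y$ is a hole.
Otherwise $\{a,b,c,x,y,z\}$ induces $F_{12}$.
\qed

\begin{lemma}\label{le:first}
$L_1$ can be divided into $X_1$ and $Y_1$ so that {\rm(c1)} and {\rm(c2)} hold
for $i=1$.
\end{lemma}
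\noindent{\bf Proof.}
We show that no three vertices $x,y,z\in L_1$ span exactly one or exactly three
edges. We use Lemma~\ref{le:pair} throughout.

Suppose that $xy$ is the only edge, and take $a\in S_x\setminus S_y$ and
$b\in S_y\setminus S_x$.
The set $S_z$ is comparable with both $S_x$ and $S_y$, so it is contained in
both or contains both.
In the first case, $a,b,x,y,z$ and a vertex of $S_z$ induce $F_9$.
In the second case, $a,b,x,y,z$ and a vertex of $M\setminus S_z$ induce
$F_{10}$.

Suppose that $xyz$ is a triangle.
If $S_x\cap S_y=\emptyset$ and $S_y\cup S_z=M$, then $S_x\subseteq S_z$, which
is impossible. By symmetry, either the three sets are pairwise disjoint, or
their complements in $M$ are. Choosing one vertex from each of the three
disjoint sets gives $F_7$ or $F_8$, respectively.

If $L_1\neq\emptyset$, fix $x_0\in L_1$ and put $Y_1=L_1\cap N(x_0)$ and
$X_1=L_1\setminus Y_1$.
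Considering triples that include $x_0$ gives (c1).
For $x\in X_1$ and $y\in Y_1$, Lemma~\ref{le:pair} says that $S_x$ and
$M\setminus S_y$ are comparable. It also gives comparability within $X_1$ and
within $Y_1$. This is (c2).
\qed

\subsection{The Other Layers}

For $i\geq1$, let $X_{i+1}$ (resp., $Y_{i+1}$) be the set of vertices in
$L_{i+1}$ with a neighbor in $X_i$ (resp., $Y_i$).

\begin{lemma}\label{le:next}
Suppose that, for all layers up to $L_i$ with $i\geq1$, the two parts are
disjoint and {\rm(c1)} and {\rm(c2)} hold.
Then the same is true for $L_{i+1}$, and {\rm(c3)} holds for $L_i$.
\end{lemma}
\noindent{\bf Proof.}
Statements about $X_i$ hold for $Y_i$ by symmetry. We use three facts.
First, by (c2), any two vertices of $X_j$ with $1\leq j\leq i$ have a common
neighbor in $X_{j-1}$.
Second, there is no triangle outside $M\cup L_1$, since with a triangle of $M$
it would induce $F_4$.
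Third, for $x\in X_1$ and $y\in Y_1$, there are distinct $a,b,c\in M$ with
$a\in S_x\setminus S_y$ and $b\in S_y\setminus S_x$.
The letters $a,b,c$ have this meaning in Steps 1 and 5.

\emph{Step 1: $X_{i+1}\cap Y_{i+1}=\emptyset$.}
Otherwise some $z\in L_{i+1}$ forms a triangle with $x\in X_i$ and $y\in Y_i$.
Hence $i=1$.
According as $c$ is adjacent to both, one or neither of $x,y$, the set
$\{a,b,c,x,y,z\}$ contains $F_2$, $F_3$ or $F_6$.
Disjointness also gives the second part of (c1).

\emph{Step 2: $X_{i+1}$ is independent.}
Let $z,z'\in X_{i+1}$ be adjacent.
If they have a common neighbor $x\in X_i$, then $i=1$.
The triangle $xzz'$ then forms $F_3$ with two vertices of $S_x$, or, if
$|S_x|=1$, forms $F_5$ with three vertices of $M$.
Otherwise take $x\in N^-(z)$, $x'\in N^-(z')$ and a common neighbor
$r\in X_{i-1}$ of $x$ and $x'$. Then $z,x,r,x',z'$ is a hole.

\emph{Step 3: {\rm(c3)} holds for $L_i$.}
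Let $v,v'\in X_i$, $p\in N^-(v)\setminus N^-(v')$ and
$z\in N^+(v)\setminus N^+(v')$.
Take $q\in N^-(v')$, which is adjacent to $v$ by (c2).
If $i=1$, then $\{p,q,v,v',z\}$ induces $F_1$.
If $i\geq2$, let $r\in X_{i-2}$ be a common neighbor of $p$ and $q$.
Choose $s\in M\setminus(S_p\cup S_q)$ if $i=2$, which is possible since $S_p$
and $S_q$ are comparable, and choose $s\in N^-(r)$ if $i\geq3$.
The cycle $r,p,v,q$ with the pendant vertices $s,z,v'$ is $F_{17}$.

\emph{Step 4: {\rm(c2)} holds for $L_{i+1}$.}
Let $z,z'\in X_{i+1}$, $x\in N^-(z)\setminus N^-(z')$ and
$x'\in N^-(z')\setminus N^-(z)$. By Step 3, $N^-(x)=N^-(x')$.
If $i=1$, then $x,x',z,z'$ form $F_{12}$ with two vertices of $S_x$, or, if
$|S_x|=1$, form $F_{15}$ with three vertices of $M$.
If $i\geq2$, take $r\in N^-(x)$ and $s\in N^-(r)$.
Choose $s'\in M\setminus S_r$ if $i=2$, and $s'\in N^-(s)$ if $i\geq3$.
The paths $r,x,z$ and $r,x',z'$ and $r,s,s'$ induce $F_{16}$.

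\emph{Step 5: $X_{i+1}$ is complete to $Y_{i+1}$.}
Let $z\in X_{i+1}$ and $z'\in Y_{i+1}$ be non-adjacent, and take $x\in N^-(z)$
and $y\in N^-(z')$. Then $z,x,y,z'$ is an induced path.
Let $i=1$. According as $c$ is adjacent to both, one or neither of $x,y$, the
set $\{a,b,c,x,y,z,z'\}$ contains $F_1$, $F_{14}$ or $F_{13}$.
Let $i\geq2$, and take $p\in N^-(x)$ and $q\in N^-(y)$.
There is a vertex $s\in N^-(p)\setminus N^-(q)$, by Lemma~\ref{le:pair} if
$i=2$ and by (c1) if $i\geq3$.
The cycle $p,x,y,q$ with the pendant vertices $s,z,z'$ is $F_{17}$.
\qed\medskip

By Lemmas~\ref{le:first} and~\ref{le:next}, $G$ is layered around $M$.
Lemma~\ref{le:weights} now proves the sufficiency of Theorem~\ref{th:char}.
The proof is constructive, and Appendix~\ref{ap:alg} turns it into the
following algorithm.

\begin{theorem}\label{th:alg}
Given a graph $G$ with $n$ vertices and $m$ edges, one can in $O(n+m)$ time
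either conclude that $G$ is a star-PCG or find an induced subgraph of $G$ that
belongs to $\mathcal{F}$.
\end{theorem}

\section{Recognizing Star-$k$-PCGs}\label{sec:hard}

The $k$-threshold graphs can be recognized in linear time for $k=1$~\cite{MP}
and for $k=2$~\cite{KOOU}. This section settles all other values.

\begin{theorem}\label{th:hard}
For every fixed $k\geq3$, recognizing $k$-threshold graphs is NP-complete, even
for split graphs if $k$ is odd and for bipartite graphs if $k$ is even.
In particular, recognizing star-$k$-PCGs is NP-complete for every fixed
$k\geq2$.
\end{theorem}

Let $H=(X,Y,E)$ be a bipartite graph with specified sides.
A \emph{$k$-representation} of $H$ consists of $k$ thresholds and a function
$f:X\cup Y\to\mathbb{R}$ such that $x\in X$ and $y\in Y$ are adjacent exactly
when the zone $Z(x,y)$ of $f(x)-f(y)$ is odd.
By lowering the thresholds slightly, we always assume that no such difference
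equals a threshold.

A CNF formula is \emph{monotone} if each clause is \emph{positive} (has only
positive literals) or \emph{negative} (has only negative literals).
Satisfiability of monotone formulas is NP-complete: in an arbitrary formula,
replace each literal $\neg u$ by a new variable $u'$ and add the clauses
$u\vee u'$ and $\neg u\vee\neg u'$.
Theorem~\ref{th:hard} rests on the next lemma.

\begin{lemma}\label{le:core}
From a monotone formula $\Phi$ one can construct in polynomial time a bipartite
graph $H$ such that
\begin{enumerate}
\item[{\rm(i)}] if $\Phi$ is satisfiable, then $H$ has a $3$-representation; and
\item[{\rm(ii)}] if $H$ has a $4$-representation, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

\subsection{Construction of $H$}

In this section $\Phi$ has variables $1,\dots,n$ and clauses $1,\dots,m$, with
the positive clauses listed first. Put
\[
W=2n+4,\qquad \Lambda=100W,\qquad R=3m+3.
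\]
For a clause $c$, put $o_c=0$ if $c$ is positive and $o_c=W$ if $c$ is
negative, and put $P_c=(3c+1)\Lambda+o_c$.
Every vertex $v$ of $H$ gets a \emph{position} $\nu(v)$.
The intended representation has thresholds $0,1,\Lambda$, and it is close to
$\nu$ except on the selectors defined below.

\paragraph{\textbf{Wires}.}
For each variable $j$ we define a digraph $D_j$, on a vertex set disjoint from
those of the other variables.
Its vertices are named $x(p,r)\in X$ and $y(p,r)\in Y$, with \emph{column} $p$
and \emph{row} $r$. Both have position $p+r\Lambda+\phi_j$, where
$\phi_j=j/(16n)$.
The digraph is the union of the following directed paths.
\begin{itemize}
\item The \emph{frame} runs down column $2W$, left along row $0$, and up
column $0$:
\begin{multline*}
y(2W,3m),\,x(2W,3m),\,y(2W,3m-1),\dots,y(2W,0),\,x(2W,0),\\
y(2W-1,0),\dots,x(1,0),\,y(0,0),\,x(0,1),\,y(0,1),\dots,y(0,3m).
\end{multline*}
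\item The \emph{spine} is $x(W,3),\,y(W,3),\,x(W,4),\dots,y(W,3m)$.
\item For each clause $c$ in which $j$ occurs, with $r=3c$ and $q=o_c+2j$,
there are two \emph{arms} along row $r$:
\begin{align*}
&y(o_c,r),\,x(o_c+1,r),\,y(o_c+1,r),\dots,y(q,r),\,x(q,r+1);\\
&x(q+1,r+1),\,y(q+1,r),\,x(q+2,r),\,y(q+2,r),\dots,x(o_c+W,r).
\end{align*}
We call $x(q,r+1)$ the \emph{left port} and $x(q+1,r+1)$ the \emph{right port}
of $(c,j)$. Their positions are $P_c+2j+\phi_j$ and $P_c+2j+1+\phi_j$.
\end{itemize}
In $D_j$, the vertex $y(p,r)$ forms a \emph{tight pair} with each of $x(p,r)$,
$x(p+1,r)$ and $x(p,r+1)$ that is present.
The differences of their positions are $0$, $1$ and $\Lambda$, respectively.
The definition gives three properties.
\begin{enumerate}
\item[(w1)] The tight pairs are exactly the pairs joined by an arc.
\item[(w2)] Ignoring directions, $D_j$ consists of two disjoint trees, one
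containing the frame and one containing the spine.
The left port of a positive clause and the right port of a negative clause are
in the frame tree. The other ports are in the spine tree.
\item[(w3)] If $j$ occurs in a positive clause $c$ and a negative clause $c'$,
then $D_j$ has a directed path from the right port of $(c,j)$ to the left port
of $(c',j)$, through the spine. It also has one from the right port of $(c',j)$
to the left port of $(c,j)$, through the frame.
\end{enumerate}

\paragraph{\textbf{Background}.}
Within $[-4\Lambda,(R+5)\Lambda]$, place a vertex of $X$ at each point of
$\frac12\mathbb{Z}+\frac14$ and a vertex of $Y$ at each point of
$\frac14\mathbb{Z}+\frac18$.
For each clause $c$, delete those of these $X$-vertices that lie in
\[
(P_c+\Lambda+2,\;P_c+\Lambda+2n+1),\quad\mbox{or in}\quad
(P_c+2j,\;P_c+2j+1)\ \mbox{ for some $j$ in $c$}.
\]
The remaining background vertices of $X$ and $Y$ form the sets $A$ and $B$,
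respectively.

\paragraph{\textbf{Selectors}.}
For each clause $c$, add a vertex $s_c\in Y$ with position $P_c+2$.

\paragraph{\textbf{Edges}.}
Join $s_c$ to $x\in X$ if and only if $\nu(x)-\nu(s_c)>\Lambda$.
Now let $y\in Y$ not be a selector, and put $d=\nu(x)-\nu(y)$.
If $x,y$ is not a tight pair, then $d$ is at distance at least $1/(16n)$ from
each of $0,1,\Lambda$. We join $x$ and $y$ if and only if $0<d<1$ or
$d>\Lambda$.
If $x,y$ is a tight pair, we apply the same rule to $d+\frac12$ when the arc
goes from $y$ to $x$, and to $d-\frac12$ when it goes from $x$ to $y$.

This defines $H$, which has $O(mn^2)$ vertices.

\subsection{From an Assignment to a Representation}

We prove Lemma~\ref{le:core}(i). Fix a satisfying assignment.
Let $N=\max_j|V(D_j)|$ and $\varepsilon=1/(300nN)$.
By (w2), there is a function $h:V(D_j)\to\{0,\dots,N\}$ that increases by one
along every arc. Put $f=\nu$ on $A\cup B$, and on $D_j$ put
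\[
f(v)=\nu(v)+\varepsilon h(v)+
\begin{cases}
0&\mbox{if $v$ is in the frame tree,}\\
2N\varepsilon&\mbox{if $v$ is in the spine tree and $j$ is true,}\\
-2N\varepsilon&\mbox{if $v$ is in the spine tree and $j$ is false.}
\end{cases}
\]
We use the thresholds $0,1,\Lambda$.
Since $|f-\nu|\leq1/(100n)$, all non-tight pairs without a selector are
represented correctly.
So are the tight pairs, since $f-\nu$ increases by $\varepsilon$ along each arc.

For a clause $c$, choose a variable $j$ that satisfies it, and let $u$ and $u'$
be the left and right ports of $(c,j)$.
By (w2) we have $f(u')-f(u)>1$. Choose $f(s_c)$ with
$f(u)<f(s_c)<f(u')-1$.
No vertex of $X$ has its value between $f(u)$ and $f(u')$, so no pair $(x,s_c)$
is in zone $1$.
No vertex of $X$ has its position in
$(P_c+\Lambda+\frac74,\,P_c+\Lambda+2n+\frac54)$, and both $\nu(s_c)+\Lambda$
and $f(s_c)+\Lambda$ lie in this interval, at distance more than $1/10$ from
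its ends.
Hence $Z(x,s_c)=3$ exactly when $x$ is adjacent to $s_c$.
Thus $f$ is a $3$-representation.

\subsection{From a Representation to an Assignment}

We prove Lemma~\ref{le:core}(ii).
Let $f$ be a $4$-representation of $H$ with thresholds
$\theta_1<\dots<\theta_4$.
Negating $f$ and all thresholds exchanges zones $i$ and $4-i$, so we may assume
$\theta_2-\theta_1\leq\theta_4-\theta_3$.
After shifting $f$ on $X$ and scaling, $\theta_1=0$ and $\theta_2=1$.

Call a vertex \emph{inner} if its position is in $[-\Lambda,(R+1)\Lambda]$, and
\emph{central} if it is in $[0,R\Lambda]$.
All wire vertices and selectors are central.
The background forces the zones of pairs as follows; the proof is in
Appendix~\ref{ap:zone}.

\begin{lemma}\label{le:zone}
Let $x\in X$ and $y\in Y$ be inner vertices.
\begin{enumerate}
\item[{\rm(i)}] If $xy\notin E$, then $Z(x,y)\in\{0,2\}$.
\item[{\rm(ii)}] If $xy\in E$ and $\nu(x)-\nu(y)\geq\Lambda$, then $Z(x,y)=3$.
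\item[{\rm(iii)}] If $xy\in E$, $\nu(x)-\nu(y)\leq1$ and both vertices are
central, then $Z(x,y)=1$.
\end{enumerate}
\end{lemma}

By (i) and (ii), we have the following \emph{comparison rule} for inner
vertices. Suppose that $xy$ is an edge with $\nu(x)-\nu(y)\geq\Lambda$.
Then $x'y\notin E$ implies $f(x')<f(x)$, and $xy'\notin E$ implies
$f(y)<f(y')$.
We write $a[s]$ and $b[s]$ for the vertices of $A$ and $B$ at position $s$.
For a wire vertex $v$ in column $p$ and row $r$, put
$\delta(v)=f(v)-p-r\theta_3$.

\begin{lemma}\label{le:arc}
The value of $\delta$ strictly increases along every arc of $D_j$.
\end{lemma}
\noindent{\bf Proof.}
Let $x,y$ be a tight pair with $y=y(p,r)$, and let $i=1,2,3$ according as
$\nu(x)-\nu(y)=0,1,\Lambda$.
Then $\delta(x)-\delta(y)=f(x)-f(y)-\theta_i$.
So we need $Z(x,y)\geq i$ if the arc goes from $y$ to $x$, and $Z(x,y)<i$
otherwise.
Lemma~\ref{le:zone} gives this when $xy\in E$ or $i=3$.
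It remains to show for a non-adjacent pair that $Z(x,y)=0$ if $i=1$, and
$Z(x,y)=2$ if $i=2$.

Put $s=p+r\Lambda$.
The vertex $a=a[s+\frac14]$ was not deleted, because the $Y$-vertices of $D_j$
in rows $3c+1$ and $3c+2$ are in columns $0,W,2W$.
We have $Z(a,y)=1$ by Lemma~\ref{le:zone}(iii).
If $i=1$, then $b[s-\Lambda+\frac18]$ is adjacent to $a$ and not to $x$.
The comparison rule gives $f(x)<f(a)$, and so $Z(x,y)=0$.
If $i=2$, then $b[s-\Lambda+\frac38]$ is adjacent to $x$ and not to $a$.
Hence $f(x)>f(a)$, and so $Z(x,y)=2$.
\qed\medskip

Call $(c,j)$ \emph{open} if its left port $u$ and right port $u'$ satisfy
$f(u')-f(u)>1$, that is, $\delta(u)<\delta(u')$.

\begin{lemma}\label{le:open}
For every clause $c$, some pair $(c,j)$ is open.
\end{lemma}
\noindent{\bf Proof.}
Put $P=P_c$, $b^-=b[P+\frac{13}8]$ and $b^+=b[P+2n+\frac{11}8]$.
The vertex $a[P+\Lambda+\frac74]$ is adjacent to $b^-$ and not to $s_c$.
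The vertex $a[P+\Lambda+2n+\frac54]$ is adjacent to $s_c$ and not to $b^+$.
The comparison rule gives $f(b^-)<f(s_c)<f(b^+)$.

Let $x_1,\dots,x_t$ be the vertices of $X$ with positions in
$[P+\frac74,\,P+2n+\frac74]$, in order of position.
They are vertices of $A$ and the ports of $c$.
None is adjacent to $s_c$, so each $Z(x_i,s_c)$ is $0$ or $2$.
Since $Z(x_1,b^-)=Z(x_t,b^+)=1$, we have $Z(x_1,s_c)=0$ and $Z(x_t,s_c)=2$.
Thus some $i$ has $Z(x_i,s_c)=0$ and $Z(x_{i+1},s_c)=2$, which gives
$f(x_{i+1})-f(x_i)>1$.

Suppose that $x_i$ and $x_{i+1}$ are not the two ports of a pair $(c,j)$.
Then their positions differ by at most $\frac12$, so some $b\in B$ has
$\nu(x_{i+1})-1<\nu(b)<\nu(x_i)$.
By Lemma~\ref{le:zone}(iii), $Z(x_i,b)=Z(x_{i+1},b)=1$.
This gives $f(x_{i+1})-f(x_i)<1$, a contradiction.
\qed\medskip

Suppose that $(c,j)$ and $(c',j)$ are open for a positive clause $c$ and a
negative clause $c'$.
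By (w3) and Lemma~\ref{le:arc}, $\delta$ would strictly increase around a
cycle, which is impossible.
Set $j$ true exactly when $(c,j)$ is open for some positive clause $c$.
By Lemma~\ref{le:open}, this assignment satisfies $\Phi$.
This proves Lemma~\ref{le:core}.

\subsection{Any Number of Thresholds}

Let $tH$ be the disjoint union of $t$ copies of $H$, and let $\overline{H}$
arise from $H$ by complementing the edges between $X$ and $Y$.
The next lemma adapts the use of copies and complements in~\cite{DLN}.

\begin{lemma}\label{le:lift}
For even $k$, the following are equivalent:
$H$ has a $k$-representation; $2H$ has a $(k+1)$-representation;
$\overline{3H}$ has a $(k+2)$-representation.
\end{lemma}
\noindent{\bf Proof.}
Let $H$ have a $k$-representation. Since zones $0$ and $k$ are even, placing
translated copies far apart gives a $k$-representation of $tH$.
Adding a threshold above all differences gives a $(k+1)$-representation of
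$2H$. Adding one above and one below all differences gives a
$(k+2)$-representation of $\overline{3H}$.

Conversely, suppose that pairs $(x_1,y_1)$ and $(x_2,y_2)$ from different
copies are both in the highest zone.
The pairs $(x_1,y_2)$ and $(x_2,y_1)$ have the same sum of differences, so one
of them is in the highest zone too. The same holds for the lowest zone.
In $2H$, pairs from different copies are non-adjacent, while zone $k+1$ is odd.
So one copy avoids zone $k+1$, and we delete the last threshold.
In $\overline{3H}$, such pairs are adjacent, while zones $0$ and $k+2$ are even.
So one copy avoids both zones, and deleting the first and last thresholds gives
a $k$-representation of $H$.
\qed\medskip

\noindent{\bf Proof of Theorem~\ref{th:hard}.}
The problem is in NP. A certificate lists the zones of all pairs, and linear
programming tests whether weights and thresholds with these zones exist.

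A $3$-representation becomes a $4$-representation by adding a large threshold.
So by Lemma~\ref{le:core}, deciding whether a bipartite graph has a
$k$-representation is NP-hard for $k=3$ and $k=4$.
By Lemma~\ref{le:lift} and induction, it is NP-hard for every fixed $k\geq3$.

Given $H=(X,Y,E)$, let $G=H$ if $k$ is even, and let $G$ arise from $H$ by
making $X$ a clique if $k$ is odd.
If $w$ shows that $G$ is $k$-threshold, then $f=w$ on $X$ and $f=-w$ on $Y$ is
a $k$-representation of $H$.
Conversely, given $f$, put $w=f+C$ on $X$ and $w=-f-C$ on $Y$ for a large $C$.
Pairs within $X$ are in zone $k$, pairs within $Y$ are in zone $0$, and the
other pairs keep their zones. Hence $G$ is $k$-threshold.
\qed

\section{Concluding Remarks}\label{sec:con}

We have determined the minimal forbidden induced subgraphs of star-PCGs and
the complexity of recognizing $k$-threshold graphs for every fixed $k$.
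Lemma~\ref{le:core} also shows that it is NP-hard to distinguish graphs that
need at most three thresholds from graphs that need at least five.
We do not know whether the minimum number of thresholds can be approximated
within a constant factor.
Our results do not cover other witness trees. Natural next cases are trees
with two inner vertices and caterpillars; for unweighted caterpillars
see~\cite{ALMS}.

\appendix
\bigskip\centerline{\bf\large Appendix}

\section{The Necessity and Minimality in Theorem~\ref{th:char}}\label{ap:nec}

\paragraph{\textbf{Necessity}.}
Even holes and $F_{16},F_{17},F_{18}$ are covered by Lemma~\ref{le:bip}.
Suppose that another member of $\mathcal{F}$ has weights satisfying
(\ref{eq:w}). We write $v$ for $w(v)$, and we may negate all weights.
As in~\cite{XN}, a non-adjacent pair is \emph{red} if its sum is too small
(less than $-1$) and \emph{blue} if it is too large (more than $1$).
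The following facts about distinct vertices follow from (\ref{eq:w}).
\begin{enumerate}
\item[(f1)] If $u\leq v\leq u'$ and $uv,vu'\in E$, then $uu'\in E$.
\item[(f2)] If $uv,u'v'\notin E$ and $uu',vv'\in E$, then $uv$ and $u'v'$ have
different colors.
\item[(f3)] A triangle $u\leq v\leq u'$ has $|v|\leq\frac12$; we call $v$ its
\emph{middle}. An outside vertex adjacent to $v$ is adjacent to $u$ or $u'$, by
(f1). An outside vertex adjacent to $u$ and $u'$ is adjacent to $v$.
\end{enumerate}

\emph{Odd holes.}
By (f1), every vertex is lighter than both its neighbors or heavier than both.
This would give a proper $2$-coloring.

\emph{$F_2,F_3,F_9$.}
The vertex $c$ is adjacent to all others, and the complement of the graph on
the others is connected.
By (f1) they all lie on one side of $c$, say at or above it.
Then every non-adjacent pair $uv$ has $u+v\geq c+v\geq-1$ and is blue.
This contradicts (f2) for the pairs $ay$ and $bx$.

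\emph{$F_4,\dots,F_7$.}
The middles of $abc$ and $xyz$ are adjacent, as both have absolute value at
most $\frac12$.
But each of $x,y,z$ has at most one neighbor in $abc$, contrary to (f3).

\emph{$F_8$.}
By (f2), the three non-adjacent pairs would need three colors.

\emph{$F_{10}$.}
By (f3), the vertices $x,y,z$ exclude $a,b,c$, respectively, as the middle of
$abc$.

\emph{$F_1,F_{13},F_{14}$.}
By (f3), and the symmetry of $a$ and $c$ in $F_{14}$, we may assume
$a\leq c\leq b$.
In $F_1$, the pair $xc$ is blue and $yc$ is red. Hence
\begin{align*}
x+y&=(x+c)+(y+b)-(b+c)>-1,\\
x+y&=(y+c)+(x+a)-(a+c)<1,
\end{align*}
although $xy\notin E$.
In $F_{13}$ and $F_{14}$, the pair $xb$ is blue, so $x>c$.
Then $zc$ is red, so $z<a$, and then $zb$ is red.
Symmetrically, $z'a$ is blue. Hence
\begin{align*}
z+z'&=(z+x)+(z'+a)-(x+a)>-1,\\
z+z'&=(z'+y)+(z+b)-(y+b)<1,
\end{align*}
although $zz'\notin E$.

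\emph{$F_{11}$.}
By (f3) for $abc$ and $abd$, and by symmetry, we may assume
$-\frac12\leq a\leq b\leq\frac12$.
Then $xb$ is blue and $ya$ is red. So
$x+y=(x+b)+(y+b)-2b>-1$ and $x+y=(y+a)+(x+a)-2a<1$, although $xy\notin E$.

\emph{$F_{12}$.}
By (f3) and symmetry, we may assume $|a|\leq\frac12$.
By (f1), we may assume $a\leq x$ and $a\leq b$.
Then $za$ is red, so $z<a$, and so $zb$ is red.
In the same way $yx$ is red, contrary to (f2).

\emph{$F_{15}$.}
By (f1) and symmetry, we may assume $a\leq b\leq c$, $a\leq x$ and $a\leq y$.
Then $xb$ is blue, so $x>c\geq b$. Hence $zb$ is red, so $z<a$, and so $zy$ is
red. In the same way $z'x$ is red, contrary to (f2).

\paragraph{\textbf{Minimality}.}
By the sufficiency, it is enough to check that no member of $\mathcal{F}$
properly contains another.
Proper induced subgraphs of holes are unions of paths, and by inspection no
$F_i$ contains a hole.
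The graphs $F_{16},F_{17},F_{18}$ have no triangle.
It remains to look for $F_1,\dots,F_{12}$ properly inside $F_4,\dots,F_{15}$.

Deleting a vertex from one of $F_4,\dots,F_7$ leaves a single triangle and two
adjacent vertices outside it. This is none of $F_1,F_2,F_3$.
Each of $F_8,F_9,F_{11}$ has two disjoint mirror pairs and does not contain
$2K_2$. But $F_1$ and $F_2$ have no mirror pair, and $F_3$ contains $2K_2$.

Each of $F_{13},F_{15}$ has one triangle, and each of $F_{10},F_{12},F_{14}$ has
exactly two, which share an edge.
So the only candidates are $F_1$ inside one of these five graphs, and $F_{10}$
or $F_{12}$ inside $F_{14}$.
In none of the five graphs does a triangle have two non-adjacent outside
vertices that each have a single neighbor in it, these neighbors being
distinct. This excludes $F_1$.
Finally, a copy of $F_{10}$ or $F_{12}$ in $F_{14}$ must omit $y$, $z$ or $z'$.
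Omitting $y$ leaves an isolated vertex.
Omitting $z$ or $z'$ leaves a pendant vertex, which $F_{10}$ lacks, and an
induced $C_4$, which $F_{12}$ lacks.
\qed

\section{Proof of Theorem~\ref{th:alg}}\label{ap:alg}

Run a breadth-first search in each component.
Bipartite components are handled by Lemma~\ref{le:bip}.
In any other component, take an edge inside a level, with the level as close
to the root as possible.
Follow parents from both ends until the two current vertices have a common
neighbor in the preceding level. This gives an induced odd cycle.
If it is a hole, or if two components yield triangles (and hence $F_4$), we are
done. So we may assume that $G$ is connected and that a triangle $\Delta$ is
known.

For each $v\in\Delta$, we apply to the subgraph induced by $N(v)$ the
linear-time algorithm of~\cite{BCHP}, which returns an induced $P_4$ or a
cotree. An induced $P_4$ forms $F_2$ with $v$.
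Otherwise, one pass over each of the three cotrees finds a clique of maximum
weight among those meeting $\Delta$, where $u$ has weight $n^2-\deg(u)$.
This is the clique $M$ of Section~\ref{sec:char}.

Define the sets $X_i$ and $Y_i$ as in that section, and test the conditions
layer by layer, stopping at the first failure.
Disjointness and (c1) are tested by scanning adjacency lists.
For (c2) with $i=1$, sort the sets $S_x$ and $M\setminus S_y$ by size and
compare consecutive ones.
A comparison for vertices $u,v$ needs only $|S_u\cap S_v|$, so it takes
$O(\deg(u)+\deg(v))$ time.

For Steps 3 and 4 of Lemma~\ref{le:next}, sort $X_i$ by decreasing $|N^-(v)|$,
breaking ties by increasing $|N^+(v)|$.
Test whether $N^+(v)\subseteq N^+(v')$ whenever $v'$ directly follows $v$, and
do the same for $Y_i$.
If all tests succeed, then (c3) holds for $L_i$ and (c2) holds for $L_{i+1}$.
If one fails, then either $v,v'$ violate (c3), or $N^-(v)=N^-(v')$ and
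$N^+(v),N^+(v')$ are incomparable, which is the situation of Step 4.
With bucket sorting, all tests take $O(n+m)$ time in total.

If no test fails, then $G$ is a star-PCG by Lemma~\ref{le:weights}.
Otherwise we follow the proof of Lemma~\ref{le:first} or~\ref{le:next} from the
violating vertices. Whenever the proof applies Lemma~\ref{le:pair} to a pair,
we check its conclusion, and follow its proof if the conclusion fails.
This takes a constant number of operations on neighborhoods, each in linear
time, and ends with a member of $\mathcal{F}$.
\qed

\section{Proof of Lemma~\ref{le:zone}}\label{ap:zone}

For an integer $s$, the \emph{block} at $s$ consists of the 13 pairs
\[
\textstyle\bigl(a[s+i+\frac14],\,b[s+i+\frac18]\bigr),\qquad 0\leq i\leq12,
\]
provided that all these vertices exist. A block is an induced matching of $H$.
Every deleted position lies in an interval $[r\Lambda,r\Lambda+2W]$ with $r$ an
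integer. Hence every open interval of length $\Lambda/10=10W$ within
$[-4\Lambda,(R+5)\Lambda]$ contains a block.
Let $K^-$ and $K^+$ be the blocks at $-4\Lambda$ and $(R+4)\Lambda$.

\medskip\noindent{\bf Claim 1.}
\emph{If $y\in Y$ is adjacent to all $X$-vertices of a block, then all but at
most six of its pairs $(a,b)$ satisfy $Z(a,b)=1$ and $Z(a,y)=3$.
If $x\in X$ is adjacent to all $Y$-vertices of a block, then all but at most
six of its pairs satisfy $Z(a,b)=1$ and $Z(x,b)=3$.}

\smallskip
Let $\ell_1\leq\ell_3$ be the lengths of zones $1$ and $3$.
Take three pairs $(a_1,b_1)$, $(a_2,b_2)$, $(a_3,b_3)$ of the block in the same
zone $i\in\{1,3\}$, with $f(a_1)\leq f(a_2)\leq f(a_3)$.
Since $b_2$ is adjacent to neither $a_1$ nor $a_3$, the difference
$f(a_1)-f(b_2)$ is below zone $i$ and $f(a_3)-f(b_2)$ is above it.
So $f(a_3)-f(a_1)>\ell_i$.
Consequently $(a_1,y)$ and $(a_3,y)$ cannot both lie in the same odd zone
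$i'\leq i$.
Thus $(Z(a,b),Z(a,y))$ takes each of the values $(1,1)$, $(3,1)$ and $(3,3)$ at
most twice. The second statement is symmetric.

\medskip\noindent{\bf Claim 2.}
\emph{If $y,y'\in Y$, $y'$ is inner and $\nu(y)\leq\nu(y')-\Lambda/10$, then
$f(y)<f(y')$.
If $x,x'\in X$, $x'$ is inner and $\nu(x)\geq\nu(x')+\Lambda/10$, then
$f(x)>f(x')$.}

\smallskip
Take a block inside $(\nu(y')+0.9\Lambda,\ \nu(y')+\Lambda)$.
Its $X$-vertices are adjacent to $y$ and not to $y'$.
By Claim 1 it has a pair $(a,b)$ with $Z(a,b)=1$ and $Z(a,y)=3$.
The $X$-vertices of $K^+$ are adjacent to both $b$ and $y'$.
Since $13>6+6$, one of them, say $a^+$, has $Z(a^+,b)=Z(a^+,y')=3$.
From $Z(a,b)=1$ we get $f(a)<f(a^+)$, and so $Z(a,y')\leq3$.
As $ay'\notin E$, we have $Z(a,y')\leq2<Z(a,y)$, and hence $f(y)<f(y')$.
The second statement is symmetric, using $K^-$ and a block inside
$(\nu(x')-\Lambda,\ \nu(x')-0.9\Lambda)$.

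\medskip
We now prove the three parts of the lemma.

(i) By Claim 1, some $X$-vertex $a^+$ of $K^+$ has $Z(a^+,y)=3$.
By Claim 2, $f(x)<f(a^+)$. So $Z(x,y)\leq3$, and this zone is even.

(ii) Take a pair $(a,b')$ from a block inside
$(\nu(x)-0.3\Lambda,\ \nu(x)-0.2\Lambda)$, and a vertex $b\in B$ with position
in $(\nu(x)-0.6\Lambda,\ \nu(x)-0.5\Lambda)$.
These vertices are inner, and Claim 2 gives $f(a)<f(x)$ and $f(y)<f(b)<f(b')$.
Since $ab'\in E$, we have $Z(a,b)\geq Z(a,b')\geq1$.
Since $ab\notin E$, we even have $Z(a,b)\geq2$.
Hence $Z(x,y)\geq2$, and this zone is odd.

(iii) Take $a\in A$ and $b\in B$ such that $\nu(a)-\nu(y)$ and $\nu(x)-\nu(b)$
both lie in $(0.7\Lambda,\,0.8\Lambda)$.
These vertices are inner, and $\nu(a)-\nu(b)>\Lambda$, so $Z(a,b)=3$ by (ii).
The pairs $ay$ and $xb$ are non-adjacent, so their zones are at most $2$ by (i).
If $Z(x,y)=3$, then
\[
2\theta_3<(f(x)-f(y))+(f(a)-f(b))=(f(a)-f(y))+(f(x)-f(b))<2\theta_3,
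\]
a contradiction. Therefore $Z(x,y)=1$.
\qed

\end{document}
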